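# A short proof of the Brownian bridge limit for the eigenvectors of Wigner matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benaych-Georges proved that the centred partial sums of the squared eigenvector entries of a Wigner matrix converge to the bivariate Brownian bridge, provided the matrix entries have densities and twelve Gaussian moments. We prove this by one Lindeberg exchange, applied to a test function whose derivatives are bounded on the whole space of matrices. No local law, level repulsion or tightness estimate is used. Four matching moments suffice, and densities are not needed. A symmetry argument then removes the condition on the third moment, as Benaych-Georges conjectured. We also give a short proof of his companion theorem on accumulation points, with an explicit covariance.

## 1. Introduction

Let $\mathcal M_n$ be the space of real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) $n\times n$ matrices. For $M\in\mathcal M_n$, let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues. Let $u_j=(u_{aj})_a$ be corresponding orthonormal eigenvectors, chosen in any measurable way. Put

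$$B_M(s,t)=\sqrt{\beta/2}\sum_{a\le ns,\ j\le nt}\bigl(|u_{aj}|^2-1/n\bigr),\qquad s,t\in[0,1].$$

This is an element of the Skorokhod space $\mathcal D=D([0,1]^2)$. Write $\mathcal C=C([0,1]^2)$. The *bivariate Brownian bridge* $\mathbb B$ is the continuous centred Gaussian process with covariance $(s\wedge s'-ss')(t\wedge t'-tt')$.

Throughout, $X=n^{-1/2}(x_{ab})\in\mathcal M_n$ has independent centred entries for $a\le b$, with $\mathbb E|x_{ab}|^2=1$ for $a<b$. Their laws may depend on $n$. We write $W$ for the GOE or GUE matrix with this scaling.

### Previous results

Donati-Martin and Rouault [DR] proved that $B_W\Rightarrow\mathbb B$. Benaych-Georges [BG] considered entries that are identically distributed on the diagonal and above it, with every moment bounded in $n$. He obtained two theorems.

- **Convergence** [BG, Theorem 2.6]. Suppose the entries have densities, and their moments match those of $W$ to order 12 off the diagonal and to order 10 on it. Then $B_X\Rightarrow\mathbb B$.
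- **Accumulation points** [BG, Theorem 2.3]. Without moment matching, there is only one possible accumulation point supported by $\mathcal C$. It is centred Gaussian and is determined by $\lim\mathbb E|x_{12}|^4$. It is the law of $\mathbb B$ exactly when this limit is $4-\beta$.

He conjectured that matching the moments of orders 1, 2 and 4 is necessary and sufficient for convergence to $\mathbb B$.

His proof of convergence combines a combinatorial central limit theorem, a two-parameter tightness criterion with Weingarten estimates, and the eigenvector comparison of Tao and Vu [TV]. The last of these rests on local spectral estimates, delocalisation and eigenvalue gap bounds for non-Gaussian matrices. I know of no other proof.

The same scheme is used for sample covariance matrices in [Bo]. A related one-parameter process is treated in [BPZ] under four matching moments, using the isotropic local law. Central limit theorems for $\operatorname{Tr}Af(X)$ down to mesoscopic scales are proved in [CES], using multi-resolvent local laws.

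### Results

**Theorem 1.** *Suppose that $\sup_{n,a,b}\mathbb E|x_{ab}|^5<\infty$ and*

$$\mathbb E x_{aa}^2=2/\beta,\qquad \mathbb E x_{ab}^2=2-\beta,\qquad \mathbb E|x_{ab}|^4=4-\beta\qquad(a<b).\tag{1}$$

*Then $B_X\Rightarrow\mathbb B$ in $\mathcal D$.*

Section 2 proves this when all off-diagonal moments of order at most four match those of $W$. **That section alone proves the convergence theorem of [BG], under weaker hypotheses.** Section 3 extends the proof to (1).

The simplification is that nothing has to be known in advance about the spectrum of $X$. The necessary estimates are built into the test function as a smooth cutoff, and they are checked only for $W$.

For the second theorem, let $\rho$ be the semicircle law on $[-2,2]$ and $N$ its distribution function. Its orthonormal polynomials are given by $P_{-1}=0$, $P_0=1$ and $xP_h=P_{h+1}+P_{h-1}$. Put $\psi_h(t)=\int_{-2}^{N^{-1}(t)}P_h\,d\rho$.

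**Theorem 2.** *Suppose the entries are identically distributed on the diagonal and above it, with every moment bounded in $n$. Suppose that $\mathbb Ex_{11}^2\to d$, $\mathbb Ex_{12}^2\to\sigma$ and $\mathbb E|x_{12}|^4\to m$. Put*

$$v_1=d,\qquad v_2=m-1,\qquad v_h=1+\frac1{(h-1)!}\sum_\gamma\sigma^{e(\gamma)}\bar\sigma^{\,h-e(\gamma)}\quad(h\ge3),$$

*where $\gamma$ runs over the cyclic permutations of $\{1,\dots,h\}$ and $e(\gamma)=\#\{i:\gamma(i)>i\}$. Then every accumulation point of the laws of $B_X$ that is supported by $\mathcal C$ is centred Gaussian, with covariance*

$$\frac\beta2\,(s\wedge s'-ss')\sum_{h\ge1}v_h\,\psi_h(t)\psi_h(t').\tag{2}$$

*This is the covariance of $\mathbb B$ if and only if $(d,\sigma,m)=(2/\beta,\,2-\beta,\,4-\beta)$.*

The limits $d$ and $\sigma$ always exist along subsequences, so this covers every ensemble allowed in [BG, Theorem 2.3]. The statement there omits the dependence on $d$ and $\sigma$, which is also visible in the variance formulas of [CES]. It should be read with the usual normalisation $d=2/\beta$, $\sigma=2-\beta$. In that case (2) becomes

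$$(s\wedge s'-ss')\Bigl[t\wedge t'-tt'+\tfrac\beta2(m-4+\beta)\,\psi_2(t)\psi_2(t')\Bigr].$$

Like [BG], we do not claim tightness under the hypotheses of Theorem 2 alone.

Together the two theorems prove the conjecture in the following form. *For fixed diagonal and off-diagonal laws with all moments finite, $B_X\Rightarrow\mathbb B$ if and only if (1) holds.*

### Facts used

Up to phases, the eigenvectors of $W$ are distributed as the columns of a Haar matrix $U$ in $SO(n)$ or $U(n)$. Theorem 1 uses two facts about this case.

- **(F1)** $B_W\Rightarrow\mathbb B$ in $\mathcal D$ [DR, Theorem 1.1]. This is also an input in [BG]. Section 5 derives it again in a few lines.
- **(F2)** If $f$ is real and 1-Lipschitz for the Hilbert–Schmidt norm, and $n\ge3$, then $\mathbb P(|f(U)-\mathbb Ef(U)|>t)\le2e^{-cnt^2}$ for an absolute constant $c>0$ [Me, Theorem 5.17].

Theorem 2 uses only the following classical facts, valid under its hypotheses.

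- **(F3)** The empirical spectral distribution function $N_n$ of $X$ tends to $N$ uniformly, in probability [BS, Chapter 2]. Also $\sup_n\mathbb E\|X\|<\infty$, by [La] applied to the triangular parts of $X$.

### Sources of ideas

Lindeberg's method for random matrices and for smoothed maxima appears in [Ch]. Four moment matching and smooth cutoffs are used in [TV], and resolvent comparison in [EYY]. A priori bounds are transported by the comparison itself in [KY]. The Schur complement argument in Lemma 3 comes from [ESY]. The gain in Section 3 is analogous to the gain from "unmatched indices" in [SX].

In Section 4, the reduction to polynomials follows [Si, BG], and the expansion is an orthogonal decomposition in the style of [Ja]. For real $\sigma$ the weights $v_h$ agree with [CES]. Similar weights for complex $\sigma$ occur in [SS].

## 2. Proof of the convergence theorem

Constants $C$ do not depend on $n$, and $n$ is large. The symbol $\partial^r$ denotes any partial derivative of order $r\le9$ in the real and imaginary parts of the entries of $M\in\mathcal M_n$. Put

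$$L=n^{1/200},\qquad \Gamma=n^{-1}\mathbb Z\cap[-n,n],\qquad A_k=\sqrt{\beta/2}\,\operatorname{diag}\bigl(\mathbf 1_{a\le k}-k/n\bigr)_{a=1}^n\quad(0\le k\le n).$$

Then $\|A_k\|\le1$, $\operatorname{Tr}A_k=0$, and

$$B_M(k/n,l/n)=\sum_{j\le l}u_j^*A_ku_j.\tag{3}$$

### 2.1 Regular matrices

Let $G(z)=(M-z)^{-1}$. For $E\in\Gamma$ put

$$K_E=\bigl(1+n^2(M-E)^2\bigr)^{-1}=\frac{G(E+\mathrm i/n)-G(E-\mathrm i/n)}{2\mathrm in}.$$

Its eigenvalues are $\theta_j=(1+n^2(\lambda_j-E)^2)^{-1}$, and

$$(K_E)_{aa}=\sum_j\theta_j|u_{aj}|^2,\qquad \operatorname{Tr}(A_kK_EA_kK_E)=\sum_{j,l}\theta_j\theta_l\,|u_j^*A_ku_l|^2.\tag{4}$$

The *controls* are the following smooth nonnegative functions of $M$, for all $a$, $k$ and $E\in\Gamma$:

$$n^{-2}\operatorname{Tr}M^2,\qquad nL^{-1}(K_E)_{aa},\qquad L^6\operatorname{Tr}(A_kK_EA_kK_E).$$

Let $R(M)$ be their maximum. Call $M$ *regular* if $R(M)\le1$.

**Lemma 3.** *$R(W)\to0$ in probability.*

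*Proof.* The first control has mean $O(1/n)$.

The entries of $U$ and of $U^*A_kU$ are 2-Lipschitz functions of $U$. They have mean zero, by Haar invariance and $\operatorname{Tr}A_k=0$. By (F2), with probability tending to one, all of them have modulus at most $n^{-1/2}\log n$.

Next fix $E\in\Gamma$. Put $z=E+\mathrm i/n$ and $S=\sum_j\theta_j=n^{-1}\sum_a\operatorname{Im}G_{aa}(z)$. Given $a$, let $W'$ be $W$ without row and column $a$, and let $w$ be column $a$ without its diagonal entry. Define $\theta_j'$ and $S'$ from $W'$ in the same way. Interlacing gives $S'\ge S-2$. Schur's formula gives

$$|G_{aa}(z)|^{-1}\ge\operatorname{Im}\,w^*(W'-z)^{-1}w=\sum_j\theta_j'|\xi_j|^2,$$

where, given $W'$, the $\xi_j$ are independent standard real or complex Gaussians. For $0\le\theta\le1$ we have $\mathbb Ee^{-\theta|\xi_j|^2}\le e^{-\theta/2}$. Markov's inequality therefore gives

$$\mathbb P\bigl(|G_{aa}(z)|>1\mid W'\bigr)\le e^{1-S'/2}.$$

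If $S>\log^2n$, then some $a$ has both $|G_{aa}(z)|>1$ and $S'\ge\log^2n-2$. This has probability at most $ne^{2-(\log^2n)/2}$.

So with probability tending to one, $S\le\log^2n$ for all $E\in\Gamma$. By (4), the second and third controls are then at most $L^{-1}\log^4n$ and $L^6n^{-1}\log^6n$. ∎

The next four lemmas are deterministic.

**Lemma 4.** *If $M$ is regular, then for all indices and all $z$ with $|\operatorname{Im}z|\ge1/n$,*

$$|u_j^*A_ku_j|\le2L^{-3},\qquad \sum_j\frac{|u_{aj}|^2}{|\lambda_j-z|}\le L^2.\tag{5}$$

*Proof.* The first control gives $\|M\|\le n$. So we can assign to each $j$ a point $E\in\Gamma$ with $|\lambda_j-E|\le1/n$. For this point $\theta_j\ge1/2$, and (4) gives the first bound.

By (4) again, the sum of $|u_{aj}|^2$ over the $j$ assigned to a given $E$ is at most $2L/n$. For these $j$ we have $|E-z|\le2|\lambda_j-z|$. So the sum in (5) is at most

$$\sum_{E\in\Gamma}\frac{4L}{n|E-z|}\le CL\log n\le L^2.\qquad∎$$

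### 2.2 Smoothing the process

We replace the indicator of $(-\infty,E]$ by

$$f_E(\lambda)=\frac12-\frac1\pi\arctan\bigl(n(\lambda-E)\bigr)=\frac12-\frac1\pi\int_{1/n}^\infty\operatorname{Re}\frac1{\lambda-E-\mathrm iy}\,dy.\tag{6}$$

Fix a real polynomial $\phi(s,t)$, on which constants may now depend. Put

$$\Delta_{k,E}(M)=\operatorname{Tr}A_kf_E(M)-\phi\bigl(k/n,\ n^{-1}\operatorname{Tr}f_E(M)\bigr).$$

**Lemma 5.** *If $M$ is regular, then $\max_{k,\,E\in\Gamma}|\Delta_{k,E}(M)|$ and $\|B_M-\phi\|_\infty$ differ by at most $C/L$.*

*Proof.* Set $\lambda_0=-\infty$ and $\lambda_{n+1}=+\infty$. Call $l\in\{0,\dots,n\}$ and $E\in\Gamma$ *adjacent* if $\lambda_l\le E+1/n$ and $\lambda_{l+1}\ge E-1/n$. Every $E$ is adjacent to some $l$. Since $\|M\|\le n$, every $l$ is adjacent to some $E$.

For an adjacent pair,

$$|f_E(\lambda_j)-\mathbf 1_{j\le l}|\le\frac2{n|\lambda_j-E-\mathrm i/n|}.$$

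Indeed, if $|\lambda_j-E|\le1/n$, the right side exceeds 1. Otherwise $\mathbf 1_{j\le l}=\mathbf 1_{\lambda_j<E}$, and the left side equals $\pi^{-1}\arctan\bigl(1/(n|\lambda_j-E|)\bigr)$.

Averaging the second bound of (5) over $a$ now gives $\sum_j|f_E(\lambda_j)-\mathbf 1_{j\le l}|\le2L^2$. With (3) and the first bound of (5), this yields

$$|\operatorname{Tr}A_kf_E(M)-B_M(k/n,l/n)|\le4/L,\qquad |n^{-1}\operatorname{Tr}f_E(M)-l/n|\le2L^2/n.$$

The lemma follows, because $\phi$ is Lipschitz on $[0,1]^2$ and $B_M$ is constant on the cells of the $1/n$-grid. ∎

**Lemma 6.** *Let $g$ be a control or one of the functions $\Delta_{k,E}$. At every regular $M$, $|\partial^rg|\le CL^{8r}$ for $r\ge1$.*

*Proof.* Let $y=\operatorname{Im}z\ge1/n$ and $\|A\|\le1$. Below, each $G$ stands for $G(z)$ or $G(\bar z)$. By (5) and Cauchy–Schwarz,

$$|G_{ab}|\le L^2,\qquad \|Ge_a\|^2\le L^2/y.$$

Also $\|G\|\le1/y$. Hence every entry of a chain $GAG\cdots AG$ with $q\ge0$ factors $A$ has modulus at most $L^2y^{-q}$.

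We have $\partial G=-G(\partial M)G$, where $\partial M$ is a sum of at most two matrix units with coefficients of modulus one. Differentiate $\operatorname{Tr}(AG)$ or $\operatorname{Tr}(AGAG)$ a total of $r\ge1$ times. In each resulting term, the $r$ matrix units cut the trace into a product of $r$ entries of chains. Similarly, each term of $\partial^rG_{aa}$ is a product of $r+1$ entries of $G$. Therefore

$$|\partial^r\operatorname{Tr}(AG)|\le\frac{CL^{2r}}y,\qquad |\partial^r\operatorname{Tr}(AGAG)|\le\frac{CL^{2r}}{y^2},\qquad |\partial^rG_{aa}|\le CL^{2r+2}.$$

Taking $y=1/n$ handles the second and third controls. The first control is immediate from $\|M\|\le n$.

For every $M$, regular or not, we also have $|\partial^r\operatorname{Tr}(AG)|\le Cy^{-r-1}$. So we may differentiate under the integral in (6). At regular $M$ this gives

$$|\partial^r\operatorname{Tr}Af_E(M)|\le CL^{2r}\int_{1/n}^1\frac{dy}y+C\int_1^\infty\frac{dy}{y^{r+1}}\le CL^{2r+1}.$$

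Apply this with $A=A_k$ and $A=I/n$, and use the chain rule. ∎

### 2.3 The test function

**Lemma 7.** *Fix $\phi$ and $\delta>0$. For large $n$ there is a smooth function $F:\mathcal M_n\to[0,1]$ such that:*

1. *$F(M)=1$ if $R(M)\le1/2$ and $\|B_M-\phi\|_\infty<\delta$;*
2. *$F(M)=0$ if $\|B_M-\phi\|_\infty>5\delta$;*
3. *$|\partial^rF|\le CL^{9r}$ on all of $\mathcal M_n$.*

*Proof.* Let $g$ range over the controls and the functions $\Delta_{k,E}/(4\delta)$. There are at most $n^4$ of them. Put $p=2\lceil5\log n\rceil$, so that $p\le L$ and $n^42^{-p}\le1/2$. Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals 1 on $(-\infty,1/2]$ and 0 on $[1,\infty)$. Define

$$Q=\sum_gg^p,\qquad F=\chi(Q).$$

Under the hypotheses of item 1, Lemma 5 gives $|g|\le1/2$ for every $g$. So $Q\le1/2$ and $F=1$.

Where $Q\ge1$, the function $F$ and all its derivatives vanish. Where $Q<1$, every $|g|$ is less than 1, so **$M$ is regular**. Lemma 5 then gives $\|B_M-\phi\|_\infty\le5\delta$, which proves item 2. At the same points, Lemma 6 gives

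$$|\partial^rQ|\le Cp^rL^{8r}\sum_g|g|^{p-r}\le Cp^rL^{8r}\sum_g2^r\bigl(g^p+2^{-p}\bigr)\le CL^{9r}.$$

The chain rule proves item 3. ∎

### 2.4 The exchange

Assume the hypotheses of Theorem 1. In this subsection assume also that the joint moments of the real and imaginary parts of each off-diagonal entry match the Gaussian ones up to order four.

Let $O\subset\mathcal D$ be open. Consider the pairs $(\phi,\delta)$, with $\delta$ and the coefficients of $\phi$ rational, for which

$$\{b\in\mathcal D:\|b-\phi\|_\infty\le5\delta\}\subset O.$$

Enumerate the corresponding smaller balls $\{b:\|b-\phi\|_\infty<\delta\}$ as $V_1,V_2,\dots$. They are open in $\mathcal D$, because their centres are uniformly continuous. They cover $O\cap\mathcal C$, by Weierstrass's theorem and because uniform convergence implies Skorokhod convergence.

Fix $J$. Let $F_1,\dots,F_J$ be the functions of Lemma 7 for $V_1,\dots,V_J$, and put $F=1-\prod_{i\le J}(1-F_i)$. Then $|\partial^rF|\le CL^{9r}$ everywhere.

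Replace the entries of $X$ by those of an independent $W$, one at a time. At each step, Taylor expand $F$ in the entry being replaced, around the value zero. Expand to order four for an off-diagonal entry and to order two for a diagonal entry. The Taylor polynomials have equal expectations, by independence and moment matching. Summing the remainders gives

$$|\mathbb EF(X)-\mathbb EF(W)|\le CL^{45}\bigl(n^2\cdot n^{-5/2}+n\cdot n^{-3/2}\bigr)\longrightarrow0.\tag{7}$$

Put $V=V_1\cup\dots\cup V_J$. Items 2 and 1 of Lemma 7 give

$$\mathbb P(B_X\in O)\ge\mathbb EF(X)=\mathbb EF(W)+o(1)\ge\mathbb P(B_W\in V)-\mathbb P\bigl(R(W)>\tfrac12\bigr)+o(1).$$

By Lemma 3 and (F1), $\liminf_n\mathbb P(B_X\in O)\ge\mathbb P(\mathbb B\in V)$. Letting $J\to\infty$ gives

$$\liminf_n\mathbb P(B_X\in O)\ge\mathbb P(\mathbb B\in O).$$

By the portmanteau theorem, $B_X\Rightarrow\mathbb B$. This proves [BG, Theorem 2.6]. ∎

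## 3. The third moment does not matter

The extra moment matching was used only in (7). The function $F$ there satisfies

$$F(DMD^*)=F(M)\tag{8}$$

for every diagonal unitary $D$ (real if $\beta=1$), because the controls and the $\Delta_{k,E}$ do. Since $L^{81}=o(n^{1/2})$, the following proposition completes the proof of Theorem 1.

**Proposition 8.** *Let $X$ be as in Theorem 1. Let $F$ be smooth and satisfy (8), with all derivatives of orders $1,\dots,9$ bounded by $\Lambda$. Then $|\mathbb EF(X)-\mathbb EF(W)|\le C\Lambda n^{-1/2}$.*

*Proof.* Call a random matrix $Z=n^{-1/2}(z_{ab})\in\mathcal M_n$ *admissible* if:

- the $z_{ab}$, $a\le b$, are independent and centred;
- their fifth absolute moments are at most a fixed constant, chosen to work for $X$ and $W$;
- in the complex case, $\mathbb Ez_{ab}^2=0$ for $a<b$.

All matrices below are admissible, and the bounds are uniform over this class.

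In the complex case, let $\partial_{ab}^{\mu,\nu}$ denote the Wirtinger derivative $\partial_z^\mu\partial_{\bar z}^\nu$ in the off-diagonal entry $z=M_{ab}$. In the real case, take $\nu=0$ and the ordinary derivative.

Suppose that $Z$ and $Z'$ differ only in this entry, where they equal $z/\sqrt n$ and $z'/\sqrt n$. Let $Z^0$ have zero there. If $q\le4$ and $H$ is a derivative of $F$ of order at most $8-q$, Taylor's formula gives

$$\mathbb EH(Z)-\mathbb EH(Z')=\sum_{\mu+\nu\le q}\frac{\mathbb E[z^\mu\bar z^\nu-z'^\mu\bar z'^\nu]}{\mu!\,\nu!\,n^{(\mu+\nu)/2}}\ \mathbb E\,\partial_{ab}^{\mu,\nu}H(Z^0)+O\bigl(\Lambda n^{-(q+1)/2}\bigr).\tag{9}$$

Say that $H$ is *odd at $a$* if $H(DMD^*)=-H(M)$ identically, for some $D$ as in (8) that differs from the identity only at position $a$. In that case

$$2\,\mathbb EH(Z)=\mathbb EH(Z)-\mathbb EH(DZD^*).\tag{10}$$

The law of $Z$ can be turned into that of $DZD^*$ by only $n-1$ exchanges, all in row and column $a$. Each exchange preserves the moments of orders one and two.

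*Step 1.* Suppose that $H$ has order at most 6 and is odd at some index. Then (10) and (9) with $q=2$ give $\mathbb EH(Z)=O(\Lambda n^{-1/2})$.

Differentiating (8), with $D_{aa}=\omega$ and the other diagonal entries equal to 1, gives

$$\omega^{\mu-\nu}(\partial_{ab}^{\mu,\nu}F)(DMD^*)=\partial_{ab}^{\mu,\nu}F(M).$$

The same holds at $b$, with $\bar\omega$ in place of $\omega$. So $\partial_{ab}^{\mu,\nu}F$ is odd at both $a$ and $b$ if $\mu+\nu=3$. In the complex case this holds whenever $\mu\ne\nu$.

*Step 2.* Let $H=\partial_{ab}^{\mu,\nu}F$ with $\mu+\nu=3$. Use (10) at $a$, and (9) with $q=3$. For $c\notin\{a,b\}$, the third derivatives of $H$ in the entry $\{a,c\}$ are still odd at $b$. By Step 1, exchanging that entry costs $O(\Lambda n^{-2})$. Exchanging the entry $\{a,b\}$ costs $O(\Lambda n^{-3/2})$. Hence $\mathbb EH(Z)=O(\Lambda n^{-1})$.

*Step 3.* Pass from $X$ to $W$, using (9) with $H=F$ and $q=4$. The terms of order at most two cancel. Those of order three are $O(\Lambda n^{-5/2})$ by Step 2. At order four, the term containing $\mathbb E|z|^4$ cancels by (1). The others occur only in the complex case and have $\mu\ne\nu$, so they are $O(\Lambda n^{-5/2})$ by Step 1.

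Each diagonal exchange costs $O(\Lambda n^{-3/2})$, as before. Summing over the entries proves the proposition. ∎

## 4. Proof of Theorem 2

In this section $A=\operatorname{diag}(a_i)$ and $A'=\operatorname{diag}(a_i')$ stand for $A_{\lfloor ns\rfloor}$ and $A_{\lfloor ns'\rfloor}$. Thus

$$n^{-1}\operatorname{Tr}AA'\to\kappa(s,s'):=\tfrac\beta2(s\wedge s'-ss').$$

A loop counts as a 1-cycle, and a single edge as a 2-cycle. For $h\ge1$ define

$$Y_h(A)=n^{-h/2}\sum_{i_1,\dots,i_h\text{ distinct}}a_{i_1}\bigl(x_{i_1i_2}x_{i_2i_3}\cdots x_{i_hi_1}-\mathbf 1_{h=2}\bigr).$$

These variables are real, since reversing a cycle conjugates its product.

**Lemma 9.** *The $Y_h(A)$ converge jointly in law to centred Gaussian variables. The limiting covariance of $Y_h(A)$ and $Y_{h'}(A')$ is $\mathbf 1_{h=h'}\,v_h\,\kappa(s,s')$.*

*Proof.* Group the terms by their vertex set $S$:

$$Y_h(A)=n^{-h/2}\sum_{|S|=h}a(S)\,\zeta_S,\qquad a(S)=\sum_{i\in S}a_i,\qquad \zeta_S=\sum_\gamma\prod_{i\in S}x_{i\gamma(i)}-\mathbf 1_{h=2}.$$

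Here $\gamma$ runs over the cyclic permutations of $S$.

The $\zeta_S$ are centred and pairwise orthogonal. Their variance depends only on $h$ and $n$, and tends to $(h-1)!\,v_h$. This is immediate for $h\le2$. For $h\ge3$ it holds because $\gamma$ is correlated only with $\gamma^{-1}$ and with itself. Since the traces vanish,

$$\sum_{|S|=h}a(S)a'(S)=\binom{n-2}{h-1}\operatorname{Tr}AA'.$$

This gives the covariance.

Now expand a joint moment of $Y_{h_1},\dots,Y_{h_r}$ as a sum over $r$-tuples of cycles. A term vanishes unless every edge, and hence every vertex, lies on at least two of the cycles. Tuples with fewer than $\frac12\sum h_i$ vertices contribute $o(1)$ in total.

In the remaining tuples, every vertex lies on exactly two cycles. These two cycles have the same edges at that vertex, so by connectedness they have the same edge set. The cycles thus form vertex-disjoint pairs, and the expectation factorises over the pairs. Dropping the requirement that different pairs be disjoint costs $o(1)$. This is Wick's formula, and the method of moments applies. ∎

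Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\rho)$.

**Lemma 10.** *For every real polynomial $P$, the difference $\operatorname{Tr}AP(X)-\sum_{h\ge1}\langle P,P_h\rangle Y_h(A)$ tends to zero in $L^2$.*

*Proof.* Since $\operatorname{Tr}A=0$, it suffices to take $P(x)=x^k$ with $k\ge1$. Sum over closed walks $w=(i_0,\dots,i_k=i_0)$:

$$\operatorname{Tr}AX^k=n^{-k/2}\sum_wa_{i_0}\prod_ey_e.$$

Here $e$ runs over the undirected edges of $w$, and $y_e$ is the product of the entries read along $e$.

Write $y_e=\mathbb Ey_e+(y_e-\mathbb Ey_e)$ and expand. Let $H$ be the set of edges that receive the centred factor. A term vanishes unless every edge outside $H$ is traversed at least twice. Up to renaming the vertices, there are finitely many *shapes* $(w,H)$. Fix one, with $v$ vertices, and sum over its injective labellings by $\{1,\dots,n\}$.

*Case $H=\varnothing$.* The contribution is deterministic and $O(n^{v-k/2})$, so assume $v\ge k/2$. The graph is connected and has at most $k/2$ edges. So either it is a tree, or every edge is traversed exactly twice.

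In both cases the weight $\prod_e\mathbb Ey_e$ is unchanged by the shift of labels $i\mapsto i+1\pmod n$.

- On a tree, each edge is traversed equally often in both directions. The weight is a product of absolute moments and does not depend on the labels.
- In the other case, the labels matter only through the numbers of edges traversed twice upwards and twice downwards. The shift reverses only the comparisons with the vertex labelled $n$. As many edges enter this vertex twice as leave it twice, so both numbers are preserved.

The contribution is therefore a multiple of $\operatorname{Tr}A=0$.

*Case $H\ne\varnothing$.* Let $H$ cover $h$ vertices. Terms with different labelled sets $H$ are orthogonal. There are $O(n^h)$ such sets, each shared by $O(n^{v-h})$ terms. So the contribution has $L^2$ norm

$$O\bigl(n^{(2v-h-k)/2}\bigr).\tag{11}$$

Choose a spanning forest in which each tree contains exactly one vertex of $H$. Its $v-h$ edges lie outside $H$, so they use at least $2(v-h)$ steps. Contract the forest. The other steps form a nonempty closed walk through $h$ vertices, so there are at least $h$ of them. Hence $k\ge2v-h$, and by (11) only the case of equality matters.

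In that case each forest edge is traversed exactly twice, and the contracted walk goes once around an $h$-cycle. All its edges belong to $H$. Indeed, an edge outside $H$ would be traversed twice, which forces $h=2$ and leaves no step for $H$. Thus $w$ goes once around the cycle $H$ and explores trees attached to it. Each tree edge is traversed once in each direction and has weight $\mathbb E|x_{12}|^2=1$.

If $i_0$ is not on the cycle, sum over its label first. Since $\operatorname{Tr}A=0$, the sum of $a_{i_0}$ over the available labels is $O(1)$ instead of $O(n)$. So the shape is negligible. If $i_0$ is on the cycle, summing over the labels off the cycle gives $(1+o(1))Y_h(A)$.

It remains to count these last shapes. Each consists of $h+1$ possibly empty tours of plane trees, separated by the $h$ cycle steps. Record $-1$ for a tree step towards the cycle and $+1$ for every other step. This is a bijection onto the nonnegative $\pm1$ paths of length $k$ from $0$ to $h$: the cycle steps are the up-steps that are never undone. By the recurrence $xP_h=P_{h+1}+P_{h-1}$, the number of such paths is $\langle x^k,P_h\rangle$. ∎

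*Proof of Theorem 2.* Suppose that $B_X\Rightarrow B$ along a subsequence, with $B$ continuous. By (3), $\operatorname{Tr}A=0$ and summation by parts,

$$\operatorname{Tr}AP(X)=-\int_{\mathbb R}P'(x)\,B_X(s,N_n(x))\,dx.$$

The integrand vanishes for $|x|>\|X\|$. Skorokhod convergence to a continuous function is uniform, and $B(s,0)=B(s,1)=0$. So by (F3) these integrals converge jointly in law to

$$\xi(s,P)=-\int_{-2}^2P'(x)\,B(s,N(x))\,dx.$$

By Lemmas 9 and 10, $\xi$ is a centred Gaussian family, with

$$\mathbb E\,\xi(s,P)\,\xi(s',\tilde P)=\kappa(s,s')\sum_{h\ge1}v_h\langle P,P_h\rangle\langle\tilde P,P_h\rangle.$$

Let $0<t<1$ and $x_0=N^{-1}(t)$. Let $q_j$ be the probability density on $[-2,2]$ proportional to $(16-(x-x_0)^2)^j$, and put $Q_j(x)=\int_x^2q_j$. These densities concentrate at $x_0$. So $\xi(s,Q_j)\to B(s,t)$ almost surely, and $Q_j\to\mathbf 1_{[-2,x_0]}$ in $L^2(\rho)$. Since $(v_h)$ is bounded, $B$ is centred Gaussian with covariance (2).

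Parseval's identity gives $\sum_{h\ge1}\psi_h(t)\psi_h(t')=t\wedge t'-tt'$. The indicators $\mathbf 1_{[-2,x_0]}$ span a dense subspace of $L^2(\rho)$, so (2) determines the $v_h$. Hence (2) is the covariance of $\mathbb B$ exactly when every $v_h$ equals $2/\beta$.

For $h=1,2$ this says $d=2/\beta$ and $m=4-\beta$. In the real case, $\sigma=1$ and $v_h=2$ for all $h\ge3$. In the complex case, $\sigma=0$ gives $v_h=1$ for all $h\ge3$. Conversely,

$$v_4-1=\tfrac16\bigl(\sigma^3\bar\sigma+4|\sigma|^4+\sigma\bar\sigma^3\bigr)\ge\tfrac13|\sigma|^4,$$

so $v_4=1$ forces $\sigma=0$. ∎

## 5. The Gaussian case

Section 4 did not use (F1), so we can recover (F1) from Theorem 2 and (F2).

For index sets $I,J$, let $\Phi(U)=\sum_{a\in I,\,j\in J}|u_{aj}|^2$, which has mean $|I||J|/n$. The function $\sqrt\Phi$ is 1-Lipschitz and at most $\min(|I|,|J|)^{1/2}$. So $\Phi$ is $2\min(|I|,|J|)^{1/2}$-Lipschitz. Applying (F2) to horizontal and vertical increments gives

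$$\mathbb E|B_W(y)-B_W(y')|^6\le C|y-y'|^3$$

for all points $y,y'$ of the $1/n$-grid in $[0,1]^2$.

The bilinear interpolation of $B_W$ then satisfies the same bound at all points. It is therefore tight in $\mathcal C$, by Kolmogorov's criterion. Its uniform distance from $B_W$ is at most twice the largest increment between neighbouring grid points. There are $O(n^2)$ such increments, each with sixth moment $O(n^{-3})$, so this distance tends to zero in probability. Theorem 2 now identifies every accumulation point as the law of $\mathbb B$. ∎
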